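\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\chr}{\operatorname{char}}

\title[Loop realizations over arbitrary fields]{Loop realizations of graded simple
Lie algebras and modules over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all fields $\Bbbk$ and abelian groups $Q$ for which every $Q$-graded
simple Lie algebra over $\Bbbk$ is a loop algebra of a simple Lie algebra.
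This happens exactly when two conditions hold: $-1$ is a square in $\Bbbk$ or
$Q$ has no element of order $4$; and, in characteristic $p>0$, some quotient of
$Q$ by a free subgroup is a torsion group not containing $\Z_p\times\Z_p$.
In particular, over $\mathbb{C}$ the theorem of Mazorchuk and Zhao needs no
bound on the dimension. In characteristic $0$ we also decide which individual
graded simple Lie algebras are loop algebras.

For $Q$ a direct sum of a free group and a torsion group, and for any $\Bbbk$,
we show that all $Q$-graded simple modules are loop modules of simple modules
if and only if all finite subgroups of $Q$ have squarefree order.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\subsection{General overview}\label{s1.1}

Let $Q$ be an abelian group. The loop construction produces $Q$-graded algebras
and modules from simple ones graded by quotients of $Q$. This paper is about the
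question of when all graded simple objects arise in this way.

Allison, Berman, Faulkner and Pianzola realized graded-central-simple algebras
with split centroid as loop algebras in \cite[Theorem~7.1.1]{ABFP}. Mazorchuk and
Zhao replaced the assumptions on the centroid by assumptions on the ground field
$\Bbbk$. By \cite[Corollary~12 and Theorem~15]{MZ}, a $Q$-graded simple Lie
algebra $\g$ is a loop algebra if $Q$ is finite and $\Bbbk$ has a primitive
$|Q|$-th root of unity, and also if $\Bbbk$ is algebraically closed and
$\dim\g<|\Bbbk|$. Later work dealt with non-split centroids by changing the
construction. Bahturin and Kochetov \cite{BK} did this over the real numbers.
Elduque \cite[Theorem~5.2]{E} proved that, over any field, a
graded-central-simple algebra is a twist of a loop algebra of a central simple
algebra by a symmetric $2$-cocycle. These results leave open when the original,
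untwisted construction is sufficient. We answer this for all $\Bbbk$ and $Q$.

For modules, the loop realization of a graded simple module $W$ is known when
$\Bbbk$ is algebraically closed and $\dim W<|\Bbbk|$, see
\cite[Theorem~31]{MZ}. Elduque and Kochetov \cite{EK} characterized loop modules
by their centralizers, and weakened the bound on the dimension to the assumption
that all endomorphisms of degree zero are scalars. In our results these
endomorphisms may form any division algebra.

We rely on two earlier ideas. The first is the passage to the centroid or the
centralizer, as in \cite{ABFP,EK}. The second is Kneser's theorem on radical
extensions \cite{Kn}, in the graded form given by Brenner, Kaid and Storch
\cite{BKS}; see also \cite{BEK} for gradings on fields.

\subsection{Notation and setup}\label{s1.2}

All algebras and modules are over a field $\Bbbk$ and may have any dimension.
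The group $Q$ is written additively, and $\Z_n=\Z/n\Z$. Free groups are always
free abelian. If $U$ is a multiplicative abelian group, then $U^n$ is its
subgroup of $n$-th powers.

A $Q$-graded Lie algebra $\g$ is \emph{graded simple} if $[\g,\g]\neq0$ and its
only graded ideals are $0$ and $\g$. A graded module $W$ over a $Q$-graded Lie
algebra $\g$ is \emph{graded simple} if $\g W\neq0$ and its only graded
submodules are $0$ and $W$.

Let $P\subset Q$ be a subgroup, write $\bar\alpha=\alpha+P$, and denote by
$t^\alpha$ the standard basis elements of $\Bbbk Q$. For a $Q/P$-graded Lie
algebra $\fa$ and a $Q/P$-graded $\g$-module $V$ we put, following \cite{MZ},
\[
\g(Q,P,\fa)=\bigoplus_{\alpha\in Q}\fa_{\bar\alpha}\otimes t^\alpha,\qquad
M(Q,P,V)=\bigoplus_{\alpha\in Q}V_{\bar\alpha}\otimes t^\alpha.
\]
The first is a subalgebra of $\fa\otimes\Bbbk Q$. On the second, $x\in\g_\beta$
acts as $x\otimes t^\beta$. By a \emph{loop algebra} or a \emph{loop module} we
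always mean an object graded isomorphic to one of these with $\fa$ or $V$
\emph{simple} as an ungraded object. As in \cite{MZ}, we do not require $\fa$ or
$V$ to be central, and $P=0$ is allowed.

In \cite{MZ} the support of a graded simple Lie algebra is required to generate
$Q$. Our results hold with or without this requirement, see
Lemma~\ref{realize}.

\subsection{Results and structure of the paper}\label{s1.3}

Section~\ref{s2} translates the problem into one about subgroups of homogeneous
units in a graded division algebra. Section~\ref{s3} constructs the required
subgroups in the commutative case.

Section~\ref{s4} contains the main result, Theorem~\ref{main}: all $Q$-graded
simple Lie algebras over $\Bbbk$ are loop algebras if and only if both of the
following hold.
\begin{enumerate}
\item[(I)] Either $-1$ is a square in $\Bbbk$, or $Q$ has no element of order $4$.
\item[(II)] If $\chr\Bbbk=p>0$, then $Q$ has a free subgroup $F$ such that $Q/F$
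is a torsion group with no subgroup isomorphic to $\Z_p\times\Z_p$.
\end{enumerate}
Thus, in characteristic $0$, a square root of $-1$ replaces all the hypotheses of
\cite{MZ} on roots of unity, algebraic closedness and dimension.
Theorem~\ref{criterion} decides whether a given graded simple Lie algebra is a
loop algebra, provided that the degree zero part of its centroid is a perfect
field. Corollary~\ref{findim} is the finite dimensional version of the main result.

Section~\ref{s5} is about modules. Theorem~\ref{modules} gives a condition on $Q$
under which every graded simple module, over any field, is a loop module. It
holds, for instance, for $Q=\Z^n$. The condition is also necessary when $Q$ is a
direct sum of a free group and a torsion group. It follows that the assertion on
modules for finite $Q$ in \cite[Theorem~24]{MZ} needs an additional hypothesis;
Example~\ref{sl2} is a four dimensional counterexample. For the remaining groups
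we do not know whether our condition is necessary, see Problem~\ref{open}.

\section{Reduction to graded division algebras}\label{s2}

\subsection{Preliminaries}\label{s2.1}

A \emph{graded division algebra} is a nonzero graded unital associative algebra
$D$ whose nonzero homogeneous elements are invertible. These elements form a
group $U(D)$, and the image of $\deg:U(D)\to Q$ is the \emph{support} of $D$. For a
subgroup $G\subset Q$ we put $D_G=\bigoplus_{\alpha\in G}D_\alpha$. A commutative
graded division algebra is a \emph{graded field}.

Let $R$ be a $Q$-graded unital associative algebra and $W$ a graded simple left
$R$-module. Let $D=\End_R(W)$ act on the right. We use the following facts from
\cite[Section~2]{EK}. The algebra $D$ is a $Q$-graded division algebra, and $W$
has a $D$-basis $\{w_i\}$ of homogeneous elements. Moreover, any finitely many of
the $w_i$ can be sent to arbitrarily prescribed elements of $W$ by one element of
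$R$ (graded density).

\begin{lemma}\label{lattice}
The map $J\mapsto WJ$ is an isomorphism from the lattice of left ideals of $D$ to
the lattice of all submodules of $W$.
\end{lemma}

\begin{proof}
As $WJ=\bigoplus_iw_iJ$, the map preserves and reflects inclusions. Given a
submodule $N$, consider the left ideal $J=\{d\in D: Wd\subset N\}$. If
$\sum_iw_id_i\in N$, then $Wd_i\subset N$ for each $i$ by graded density. Hence
$N=WJ$.
\end{proof}

This applies to graded simple $\g$-modules, with $R$ the enveloping algebra. If
$\g$ is graded simple and $W$ is the adjoint module, then $D$ is the
\emph{centroid} of $\g$. It is a graded field, since $\g=[\g,\g]$ and
$[x,y]cc'=[xc,yc']=[x,y]c'c$ for $c,c'\in D$.

\subsection{Split subgroups}\label{s2.2}

Let $D$ be a graded division algebra. We call a subgroup $S\subset U(D)$
\emph{split} if $\deg$ is injective on $S$. Such a subgroup is abelian. We call it
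\emph{complete} if, in addition,
\[
J_S=\sum_{s\in S}D(s-1)
\]
is a maximal left ideal of $D$.

Let $S$ be split, $P=\deg S$, and let $Y$ be a graded right $D$-module. Then
$\bigoplus_{\beta\in P}Y_{\alpha+\beta}\cong Y_\alpha\otimes\Bbbk S$, and
$YJ_S=YI$ for the augmentation ideal $I$ of $\Bbbk S$. So $Y/YJ_S$ is
$Q/P$-graded, and
\begin{equation}\label{bij}
Y_\alpha\longrightarrow (Y/YJ_S)_{\bar\alpha}
\quad\text{is bijective for every }\alpha\in Q.
\end{equation}
The next lemma is a variant of \cite[Proposition~3.4]{EK}.

\begin{lemma}\label{reduction}
A graded simple $\g$-module $W$ is a loop module if and only if $\End_\g(W)$ has a
complete subgroup. A graded simple Lie algebra is a loop algebra if and only if
its centroid has a complete subgroup.
\end{lemma}

\begin{proof}
Let $S$ be complete and $P=\deg S$. The module $V=W/WJ_S$ is simple by
Lemma~\ref{lattice}. By \eqref{bij}, the homomorphism $W\to M(Q,P,V)$ sending
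$w\in W_\alpha$ to $(w+WJ_S)\otimes t^\alpha$ is bijective.

Conversely, let $W=M(Q,P,V)$ with $V$ simple. The multiplications by $t^\beta$,
$\beta\in P$, form a split subgroup $S$. By \eqref{bij}, the map
$v\otimes t^\alpha\mapsto v$ induces an isomorphism $W/WJ_S\to V$. So $S$ is
complete by Lemma~\ref{lattice}.

The same argument works for a Lie algebra $\g$ and its adjoint module. Submodules
are then ideals, both maps above are homomorphisms of Lie algebras, and nonzero
quotients of $\g=[\g,\g]$ are not abelian.
\end{proof}

\begin{lemma}\label{realize}
Let $D$ be a $Q$-graded division algebra.
\begin{enumerate}[$($a$)$]
\item There is a graded simple module $W$ over a $Q$-graded Lie algebra $\g$ with
$\End_\g(W)\cong D$ and $\dim W=\dim D$.
\item If $D$ is commutative, then it is the centroid of a $Q$-graded simple Lie
algebra whose support generates $Q$. This Lie algebra can be chosen finite
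dimensional if $\dim D<\infty$ and $Q$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\g$ be $D$ with the commutator bracket, acting on $W=D$ by left
multiplication.

For (b), choose a set $X$ and a map $\delta:X\to Q$ whose image contains $0$ and
generates $Q$. Take $X$ finite if $Q$ is finitely generated, with $|X|\geq3$ and
$|X|\neq0$ in $\Bbbk$. Let $\fs$ be the Lie algebra of traceless $X\times X$
matrices with finitely many nonzero entries, graded by
$\deg e_{xy}=\delta(x)-\delta(y)$. It is central simple. Give $\g=\fs\otimes D$ the
total grading. As $\fs$ is a simple $\fs$-module with $\End_\fs(\fs)=\Bbbk$, the
$\fs$-submodules of $\g$ have the form $\fs\otimes I$, and its
$\fs$-endomorphisms have the form $\mathrm{id}\otimes\varphi$. Such a submodule is
a graded ideal exactly when $I$ is a graded ideal of $D$. Such an endomorphism is
in the centroid exactly when $\varphi$ is $D$-linear. This proves (b).
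\end{proof}

\section{Graded fields}\label{s3}

\subsection{Kneser's criterion}\label{s3.1}

In this subsection $L$ is a graded field with support $G$, and $K=L_0$,
$\Gamma=U(L)$. Consider the following conditions.
\begin{enumerate}
\item[(K1)] The group $G$ is torsion.
\item[(K2)] Every element of prime order in $\Gamma$ belongs to $K$.
\item[(K3)] Either $-1$ is a square in $K$, or $-4\notin\Gamma^4$.
\end{enumerate}
We use Kneser's theorem in the following form, see the main theorem of
\cite[Section~2]{BKS}: \emph{if {\rm(K1)--(K3)} hold and $G$ has no element of
order $\chr K$, then $L$ is a field.} (In \cite{BKS}, the condition
$-4\notin\Gamma^4$ is imposed when $\Gamma\setminus K$ has an element of order $4$.
By (K2), there is no such element if $-1$ is a square in $K$.) We also need a part
of the easy converse, and an inseparable complement.

\begin{lemma}\label{necessary}
If $L$ is a field, then {\rm(K1)} and {\rm(K3)} hold.
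\end{lemma}

\begin{proof}
For any subgroup $G'\subset G$, the projection $L\to L_{G'}$ is $L_{G'}$-linear, so
$L_{G'}$ is a field. If $G'\cong\Z$, then $L_{G'}$ is a Laurent polynomial ring.
This proves (K1). Suppose that $-1$ is not a square in $K$ and $u^4=-4$ with
$u\in\Gamma$. Then $u^2\notin K$, so $1,u,u^2$ have different degrees. Both factors
in $(u^2+2u+2)(u^2-2u+2)=u^4+4=0$ are thus nonzero, a contradiction.
\end{proof}

\begin{lemma}\label{kneser}
Assume {\rm(K1)--(K3)}. If $\chr K=p>0$, assume also that $K$ is perfect or that
$G$ does not contain $\Z_p\times\Z_p$. Then $L$ is a field.
\end{lemma}

\begin{proof}
We may assume that $G$ is finite and $\chr K=p>0$. Write $G=G'\oplus G''$, where
$G''$ is the $p$-component. If $y\in\Gamma$ has degree of order $p$, then $y^p$ is
not a $p$-th power in $K$, since $y^p=b^p$ would make $y/b$ violate (K2). In
particular, $G''=0$ if $K$ is perfect. So $G''$ is cyclic in all cases, and either
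$L_{G''}=K$ or $L_{G''}\cong K[x]/(x^{p^n}-a)$ with $a$ not a $p$-th power. Hence
$L_{G''}$ is a field. So is $L_{G'}$, by Kneser's theorem. Their degrees over $K$
are coprime, and therefore $L=L_{G'}\otimes_KL_{G''}$ is a field.
\end{proof}

\subsection{Auxiliary lemmata}\label{s3.2}

Now let $C$ be a graded field with support $H$, and put $K=C_0$ and $U=U(C)$. If
$S\subset U$ is split, then \eqref{bij} shows that $C/J_S$ is a graded field with
support $H/\deg S$, degree zero part $K$ and group of homogeneous units $U/S$. The
subgroup $S$ is complete exactly when $C/J_S$ is a field.

It is not enough to take $S$ maximal. In the $\Z$-graded field
$\mathbb{Q}[x^{\pm1}]$, the element $-x^4/4$ generates a maximal split subgroup
which is not complete. To avoid such choices we work inside the kernel of a
suitable homomorphism.

\begin{lemma}\label{key}
Let $B$ be an additive abelian group without elements of odd prime order, and let
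$\chi:U\to B$ be a homomorphism with the following properties.
\begin{enumerate}[$($a$)$]
\item $\{b\in B:2b=0\}=\{0,\chi(-1)\}$.
\item Either $-1$ is a square in $K$, or $\chi(-4)\notin4B$.
\item There is a split subgroup $S_0\subset\ker\chi$ such that $H/\deg S_0$ is
torsion and, if $K$ is imperfect of characteristic $p$, does not contain
$\Z_p\times\Z_p$.
\end{enumerate}
Then $C$ has a complete subgroup.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a subgroup $S\supset S_0$ which is maximal among the
split subgroups of $\ker\chi$. Put $P=\deg S$. We check that Lemma~\ref{kneser}
applies to $L=C/J_S$.

The support $H/P$ is a quotient of $H/\deg S_0$, which gives (K1). A torsion group
does not contain $\Z_p\times\Z_p$ if and only if its $p$-component is locally
cyclic, and this property passes to quotients. So the additional hypothesis of
Lemma~\ref{kneser} holds. Since $\chi$ factors through $U/S$, property (b) gives
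(K3).

Suppose that (K2) fails. Then there are $y\in U$ and a prime $\ell$ such that
$y^\ell\in S$ and $\deg y\notin P$. We have $\ell\chi(y)=0$. If $\ell$ is odd, then
$\chi(y)=0$. If $\ell=2$, then (a) allows us to achieve $\chi(y)=0$ by replacing
$y$ with $-y$ if necessary. If an element $sy^j$, $s\in S$, has degree zero, then
$\ell$ divides $j$, so this element lies in $S$ and equals $1$. Thus $S$ and $y$
generate a larger split subgroup of $\ker\chi$, a contradiction.
\end{proof}

\begin{lemma}\label{character}
If $a,b\in U\setminus U^{2^n}$, then there is a homomorphism $\chi:U\to\Z_{2^n}$
with $\chi(a)\neq0$ and $\chi(b)\neq0$.
\end{lemma}

\begin{proof}
The ring $\Z_{2^n}$ is self-injective, so homomorphisms to $\Z_{2^n}$ separate the
points of $U/U^{2^n}$. Hence the conditions $\chi(a)=0$ and $\chi(b)=0$ define two
proper subgroups of $\mathrm{Hom}(U,\Z_{2^n})$. No group is a union of two proper
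subgroups.
\end{proof}

\section{Graded simple Lie algebras}\label{s4}

\subsection{A criterion for an individual algebra}\label{s4.1}

The following theorem covers, in particular, all graded simple Lie algebras in
characteristic $0$.

\begin{theorem}\label{criterion}
Let $\g$ be a $Q$-graded simple Lie algebra with centroid $C$. Put $K=C_0$ and
$U=U(C)$, and assume that $K$ is perfect. If $-1$ is a square in $K$, then $\g$ is
a loop algebra. Otherwise, let
\[
m=\sup\{n\geq0:\,-1\in U^{2^n}\}.
\]
Then $\g$ is a loop algebra if and only if one of the following holds:
\begin{enumerate}[$($a$)$]
\item $m\leq1$ and $-4\notin U^4$;
\item $2\leq m<\infty$ and $2^{2^m}\notin U^{2^{m+1}}$;
\item $m=\infty$ and there is a homomorphism $\chi$ from $U$ to the additive group
of $2$-adic integers such that $\chi(2)=1$ and $\chi(U)/\chi(K^*)$ is torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
For sufficiency, we first find $\chi:U\to B$ satisfying (a) and (b) of
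Lemma~\ref{key}. If $-1$ is a square in $K$, take $B=0$. In case (a), take $B=\Z_4$
and apply Lemma~\ref{character} to $-1$ and $-4$. In case (b), take
$B=\Z_{2^{m+1}}$ and apply it to $-1$ and $2^{2^m}$. Then $\chi(-1)=2^m\in4B$ and
$\chi(2)$ is odd, so $\chi(-4)=2^m+2\chi(2)\notin4B$. In case (c), take the given
$\chi$, for which $\chi(-1)=0$ and $\chi(-4)=2$.

In all cases $\chi(U)/\chi(K^*)$ is torsion. Choose $u_j\in U$ whose degrees form a
maximal $\Z$-linearly independent family in the support of $C$. There are $n_j>0$
and $c_j\in K^*$ with $\chi(c_ju_j^{n_j})=0$. The elements $c_ju_j^{n_j}$ generate
a subgroup $S_0$ as in Lemma~\ref{key}(c). By Lemmata~\ref{key} and
\ref{reduction}, $\g$ is a loop algebra.

For necessity, assume that $-1$ is not a square in $K$ and that $S$ is complete.
Put $L=C/J_S$ and $\Gamma=U/S$. By Lemma~\ref{necessary} we have
$-4\notin\Gamma^4$, which settles the case $m\leq1$. We claim that
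\begin{equation}\label{two}
2^{2^n}\notin\Gamma^{2^{n+1}}\quad\text{for all integers $n$ with }2\leq n\leq m.
\end{equation}
Take $z\in\Gamma$ with $z^{2^n}=-1$, so that $z$ has order $2^{n+1}$. Suppose that
$u\in\Gamma$ satisfies $u^{2^{n+1}}=2^{2^n}$. Then $u^2/2$ is a $2^n$-th root of
unity in the field $L$, so it equals $z^{2j}$ for some $j$. The element
$v=uz^{-j}$ has square $2$, and $(vz^{2^{n-2}})^4=-4$. This contradiction proves
\eqref{two}, and with it (b) when $2\leq m<\infty$.

Let $m=\infty$. For $n\geq2$, let $X_n$ be the set of homomorphisms
$\Gamma\to\Z_{2^{n+1}}$ sending $2$ to $1$. By \eqref{two} and
Lemma~\ref{character}, some homomorphism sends $2$ to an odd residue, so $X_n$ is
not empty. The sets $X_n$ are compact Hausdorff in the topology of pointwise
convergence, and form an inverse system under reduction. Hence their inverse limit
is not empty. An element of the limit, composed with $U\to\Gamma$, is a
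homomorphism as in (c), because $\Gamma/K^*$ is torsion by Lemma~\ref{necessary}.
\end{proof}

\begin{example}
Let $C=\mathbb{Q}[z,u]/(z^4+1,\,u^8-16)$, with its natural
$\Z_4\times\Z_8$-grading. The rational numbers in $U^4$ have the form $\pm c^4$
with $c\in\mathbb{Q}^*$, and those in $U^8$ are positive. So $-4\notin U^4$ and
$m=2$. Still, a graded simple Lie algebra with centroid $C$ is not a loop algebra,
since $16\in U^8$. Thus (K3) for the centroid itself is not sufficient.
\end{example}

\subsection{Classification of fields and groups}\label{s4.2}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Bbbk$ be a field and $Q$ an abelian group. Every $Q$-graded simple Lie
algebra over $\Bbbk$ is graded isomorphic to $\g(Q,P,\fa)$, for some subgroup $P$
and some simple Lie algebra $\fa$ with a $Q/P$-grading, if and only if conditions
{\rm(I)} and {\rm(II)} of Subsection~\ref{s1.3} hold.
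\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $C$ be the centroid of a graded simple Lie algebra, and let
$H$, $K$, $U$ be as in Subsection~\ref{s3.2}. Choose a free subgroup $F\subset Q$
with $Q/F$ torsion, taking it as in (II) if $\chr\Bbbk=p>0$. The group $F'=F\cap H$
is free, and $H/F'$ embeds in $Q/F$. Lifting a basis of $F'$ to $U$, we get a split
subgroup $S_1$ with $\deg S_1=F'$.

If $-1$ is a square in $K$, then Lemma~\ref{key} applies with $B=0$ and $S_0=S_1$.
Otherwise $\chr\Bbbk\neq2$ and, by (I), $Q$ has no element of order $4$. So
$u^4\in K$ implies $u^2\in K$, for $u\in U$. It follows that neither $-1$ nor $-4$
lies in $U^4$. By Lemma~\ref{character}, some $\chi:U\to\Z_4$ is nonzero on both.
Put $S_0=S_1^4\subset\ker\chi$. The torsion groups $H/4F'$ and $H/F'$ have
isomorphic $p$-components for odd $p$, so Lemma~\ref{key} applies again. In both
cases we conclude by Lemma~\ref{reduction}.

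For necessity it is enough, by Lemmata~\ref{reduction} and \ref{realize}, to derive
(I) and (II) from the assumption that every $Q$-graded field over $\Bbbk$ has a
complete subgroup.

\emph{Necessity of {\rm(I)}.} Suppose that $-1$ is not a square in $\Bbbk$ and that
$\alpha\in Q$ has order $4$. We use the classical example $C=\Bbbk[u]/(u^4+4)$ with
$\deg u=\alpha$, cf.\ \cite{BKS}. For every split subgroup $S$, the graded field
$C/J_S$ violates (K3). By Lemma~\ref{necessary}, no $S$ is complete.

\emph{Necessity of {\rm(II)}.} Let $\chr\Bbbk=p>0$. Write $Q=A/N$ with $A$ free, so
that $N$ is free as well. Let $\Omega\supset\Bbbk$ be an algebraically closed field
with $|\Omega|\geq|A|$, and let $K=\Omega(\tau)$ be the field of rational functions
in one variable. The group $K^*$ is the direct product of $\Omega^*$ and the free
group with basis $\{\tau-\omega:\omega\in\Omega\}$. So there are homomorphisms
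$\iota:N\to K^*$ and $\rho:K^*\to N$ with $\rho\iota=\mathrm{id}$. Make $K$ a
$\Bbbk N$-algebra via $\iota$, and put
\[
C=K\otimes_{\Bbbk N}\Bbbk A,\qquad \deg(c\otimes t^a)=a+N.
\]
Coset representatives form a basis of $\Bbbk A$ over $\Bbbk N$. Hence $C$ is a
graded field with support $Q$ and $C_0=K$, and $U(C)$ is the quotient of
$K^*\times A$ by $\{(\iota(n)^{-1},n):n\in N\}$. Therefore
\[
\lambda:U(C)\to A,\qquad \lambda(c\otimes t^a)=\rho(c)+a,
\]
is a well-defined homomorphism. Its composition with $A\to Q$ is $\deg$.

Let $S$ be a complete subgroup of $C$ and $F=\deg S$. The map $\lambda$ is
injective on $S$, so $F\cong S$ is free. The field $L=C/J_S$ has support $Q/F$,
which is torsion by Lemma~\ref{necessary}. Suppose that $Q/F$ has a subgroup
$G\cong\Z_p\times\Z_p$. Then $L_G$ is a field of degree $p^2$ over $K$, and the
$p$-th powers of all its elements lie in $K$. This is impossible, as
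$K^{1/p}=\Omega(\tau^{1/p})$ has degree $p$ over $K$. So $F$ is as in (II).
\end{proof}

For a finitely generated or torsion group $Q$, condition (II) says that $Q$ does
not contain $\Z_p\times\Z_p$. In general it is not a condition on the torsion
subgroup: it holds for $Q=\mathbb{Q}$ and fails for $Q=\mathbb{Q}^2$.

If $Q$ is finite and $\Bbbk$ has a primitive $|Q|$-th root of unity, then (I) and
(II) hold. So Theorem~\ref{main} contains \cite[Corollary~12]{MZ}. The next
statement contains \cite[Theorem~15]{MZ}.

\begin{corollary}\label{small}
Assume {\rm(I)}, and let $\g$ be a $Q$-graded simple Lie algebra. Then $\g$ is a
loop algebra in each of the following cases:
\begin{enumerate}[$($a$)$]
\item $\chr\Bbbk=0$;
\item $\Bbbk$ is perfect, and $\dim\g$ is finite or smaller than $|\Bbbk|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) is a part of Theorem~\ref{main}. In case (b), let $K$ be the degree zero
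part of the centroid. Then $\dim K\leq\dim\g$. A transcendental extension of
$\Bbbk$ has infinite dimension, at least $|\Bbbk|$, so $K$ is algebraic over
$\Bbbk$ and hence perfect. As in the previous proof, (I) implies that $-1$ is a
square in $K$ or that $-1,-4\notin U^4$. Now apply Theorem~\ref{criterion}.
\end{proof}

\begin{corollary}\label{findim}
Let $Q$ be finitely generated. All finite dimensional $Q$-graded simple Lie
algebras over $\Bbbk$ are loop algebras if and only if {\rm(I)} holds and, when
$\Bbbk$ is imperfect of characteristic $p$, the group $Q$ does not contain
$\Z_p\times\Z_p$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{main} and Corollary~\ref{small}. For
necessity, by Lemma~\ref{realize} we need finite dimensional graded fields without
complete subgroups. If (I) fails, we have $\Bbbk[u]/(u^4+4)$. If $a\in\Bbbk$ is not
a $p$-th power, consider the $\Z_p\times\Z_p$-graded field
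\[
C=\Bbbk[x,y]/(x^p-a,\;y^p-a-1).
\]
It is not a field, as $(y-x-1)^p=0$. A nontrivial split subgroup would give
$a^i(a+1)^j\in\Bbbk^p$ for some $(i,j)\neq(0,0)$ with $0\leq i,j<p$. Applying the
derivation $d/da$ of $\Bbbk^p(a)$ over $\Bbbk^p$, we get $i+(i+j)a=0$. This is
impossible, since $a$ is not in the prime field.
\end{proof}

\section{Graded simple modules}\label{s5}

\subsection{Auxiliary lemmata}\label{s5.1}

Let $D$ be any $Q$-graded division algebra. For a split subgroup $S$, denote by
$Z(S)$ its centralizer in $U(D)$.

\begin{lemma}\label{endo}
Let $S$ be split and $P=\deg S$. There is a $Q/P$-graded division algebra $E$ with
$U(E)\cong Z(S)/S$, compatibly with degrees, such that $S$ is complete if and only
if $E$ is a division algebra.
\end{lemma}

\begin{proof}
Consider the $Q/P$-graded left $D$-module $X=D/J_S$. By \eqref{bij}, its nonzero
homogeneous elements are the classes $\bar u$ of elements $u\in U(D)$. Each of them
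generates $X$, so $X$ is graded simple. Put $E=\End_D(X)$. By Lemma~\ref{lattice},
$X$ is simple if and only if $E$ is a division algebra.

An endomorphism with $\bar1\mapsto\bar u$ exists if and only if
$\overline{su}=\bar u$ for all $s\in S$. As $\bar u=\overline{us}$, this means
$su=us$ by \eqref{bij}. So we have a surjective homomorphism $Z(S)\to U(E)$, which
is trivial on $S$. If $\bar u=\bar1$, then $\deg u=\deg s$ for some $s\in S$, and
$\bar u=\bar s$ gives $u=s$. Thus the kernel is $S$.
\end{proof}

\begin{lemma}\label{free}
For any free subgroup $F\subset Q$, there is a split subgroup $S$ such that
$F\cap\deg Z(S)=\deg S$.
\end{lemma}

\begin{proof}
Fix a well-ordered basis $\{e_i\}$ of $F$, and let $F_i$ be the span of the $e_j$
with $j\leq i$. We define $s_i\in U(D)$ by transfinite recursion. Let $Z_i$ be the
group of all $u\in U(D)$ which have degree in $F_i$ and commute with all $s_j$,
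$j<i$. The $e_i$-coordinates of the degrees of elements of $Z_i$ form a subgroup
$d_i\Z$. If $d_i=0$, put $s_i=1$. Otherwise, choose $s_i\in Z_i$ whose degree has
$e_i$-coordinate $d_i$.

The $s_i$ commute, and the degrees of those different from $1$ are linearly
independent. So they generate a split subgroup $S$, and
$\deg S\subset F\cap\deg Z(S)$. Suppose that the inclusion is strict. Take the
smallest $i$ for which some $u\in Z(S)$ has degree in $F_i\setminus\deg S$. Then
$u\in Z_i$, so for some $n\in\Z$ the degree of $us_i^{-n}\in Z(S)$ has zero
$e_i$-coordinate. This degree is not in $\deg S$. In particular it is nonzero, and
so it lies in $F_j$ for some $j<i$. This contradicts the choice of $i$.
\end{proof}

We call a torsion abelian group \emph{squarefree} if all its finite subgroups have
squarefree order. Equivalently, its $\ell$-component has order $1$ or $\ell$ for
each prime $\ell$. This property passes to subgroups and quotients.

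\begin{lemma}\label{squarefree}
Let $E$ be a graded division algebra whose support $G$ is a squarefree torsion
group. If all elements of prime order in $U(E)$ have degree zero, then $E$ is a
division algebra.
\end{lemma}

\begin{proof}
We may assume that $G$ is finite. Put $\Delta=E_0$. First let $|G|=\ell$ be prime,
and suppose that $E$ is not a division algebra. We will find a homogeneous element
of order $\ell$ and nonzero degree.

Assume that the ring $E$ is simple. Being artinian, it is a direct sum of $r>1$
copies of a simple left module $Y$. From $r\dim_\Delta Y=\ell$ we get $Y=\Delta v$
for some $v$. Take $x\in U(E)$ of nonzero degree and write $xv=cv$ with
$c\in\Delta^*$. Then $y=c^{-1}x$ fixes $v$. So does $y^\ell\in\Delta$, whence
$y^\ell=1$.

Assume now that $E$ has a nonzero proper ideal. Choose in it a nonzero element $z$
with the least number of nonzero homogeneous components, normalized so that
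$z_0=1$. For $d\in\Delta$, the element $dz-zd$ has fewer components, and so it
vanishes. Since $z\neq1$, some component $y\neq0$ of nonzero degree commutes with
$\Delta$. Then $a=y^\ell$ lies in the center $K$ of $\Delta$, and
$E\cong\Delta\otimes_KK[T]/(T^\ell-a)$. As $E$ is not simple, $T^\ell-a$ is
reducible over $K$. Since $\ell$ is prime, it has a root $c\in K$, and
$(y/c)^\ell=1$.

In the general case, for each prime $\ell$ dividing $|G|$, let $G(\ell)$ be the
subgroup of order $\ell$. We have shown that $E_{G(\ell)}$ is a division algebra.
Every left ideal of $E$ is a vector space over it, so its dimension over $\Delta$
is divisible by $\ell$. This dimension is then divisible by $|G|=\dim_\Delta E$.
Hence the only left ideals are $0$ and $E$.
\end{proof}

The assumption on $G$ cannot be weakened, whatever the field $\Bbbk$ is.

\begin{lemma}\label{counter}
Let $G$ be an abelian group of order $\ell^2$, where $\ell$ is prime. There is a
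graded division algebra $D$ over $\Bbbk$ with support $G$ which is not a division
algebra and has no nontrivial split subgroup. If $\Bbbk$ is infinite, then
$\dim D=|\Bbbk|$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\Bbbk$. Let $\zeta\in\Omega$ be a primitive
$\ell$-th root of unity if $\chr\Bbbk\neq\ell$, and $\zeta=1$ otherwise. Note that,
in a division algebra over $\Omega$, all solutions of $w^\ell=1$ lie in $\Omega$. A
nontrivial split subgroup contains an element of order $\ell$ and nonzero degree,
so it is enough to exclude such elements. The claim about $\dim D$ will be clear
from the construction.

Let $G=\Z_\ell\times\Z_\ell$. Let $D$ be the twisted group algebra of $G$ over
$K=\Omega(\tau)$ with generators $x,y$ and relations
\[
x^\ell=\tau,\qquad y^\ell=1-\tau,\qquad yx=\zeta xy.
\]
By the $\zeta$-binomial formula, $(x+y)^\ell=x^\ell+y^\ell=1$. So $D$ is not a
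division algebra. For $c\in K^*$ and $0\leq i,j<\ell$, the element
$(cx^iy^j)^\ell$ lies in $\Omega^*c^\ell\tau^i(1-\tau)^j$. It can equal $1$ only if
$i=j=0$.

Let $G=\Z_{\ell^2}$. Take independent variables $z,\theta$, put $\eta=\theta^\ell$
and $\tau=\eta^\ell$, and consider the fields
\[
K=\Omega(z,\tau)\subset K_1=\Omega(z,\eta)\subset K_2=\Omega(z,\theta).
\]
We will find a cyclic extension $K(u)/K$ of degree $\ell$, linearly disjoint from
$K_2$, and an element $b\in K^*$ which is a norm for $K_2(u)/K_2$ but not for
$K_1(u)/K_1$.

If $\chr\Bbbk\neq\ell$, let $u^\ell=z$ and $b=\tau-z^\ell$. The Galois group fixes
the prime $\eta-z$ of $\Omega(u)[\eta]$, so the order at this prime of any norm
from $K_1(u)$ is divisible by $\ell$. The order of $b=\eta^\ell-z^\ell$ is $1$. On
the other hand, choose $\xi\in\Omega$ with $\xi^\ell=\zeta$. Then
$b=\prod_{j=0}^{\ell-1}(\theta^\ell-\zeta^jz)$ is the norm of
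$\prod_{j=0}^{\ell-1}(\theta-\xi^ju)\in K_2(u)$.

If $\chr\Bbbk=\ell$, let $u^\ell-u=\tau z^\ell$ and $b=z$. The element $v=u-\eta z$
satisfies $v^\ell-v=\eta z$. Since $\eta z$ and $z$ are independent generators of
$K_1$, the field $K_1(u)=\Omega(v,z)$ has degree $\ell$ over $K_1$. This degree is
preserved by the purely inseparable extension $K_2/K_1$. The Galois group fixes
the prime $z$ of $\Omega(v)[z]$, so $z$ is not a norm from $K_1(u)$. The norm of
$v/\theta\in K_2(u)$ is $\eta z/\theta^\ell=z$.

In both cases, let $\Delta$ be the cyclic $K$-algebra defined by $K(u)/K$ and $b$.
A cyclic algebra of prime degree is a matrix algebra if its parameter is a norm,
and a division algebra otherwise, see \cite[Section~15.1]{P}. So
$\Delta\otimes_KK_1$ and $\Delta$ are division algebras, while
\[
D=\Delta\otimes_KK_2=\bigoplus_{j=0}^{\ell^2-1}\Delta\theta^j
\]
is not. This decomposition makes $D$ a graded division algebra with support $G$. A
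homogeneous element of order $\ell$ lies in $\Delta\otimes_KK_1$, hence in
$\Omega$, and so it has degree zero.
\end{proof}

\subsection{Classification}\label{s5.2}

\begin{theorem}\label{modules}
Let $\Bbbk$ be a field and $Q$ an abelian group.
\begin{enumerate}[$($a$)$]
\item Assume that $Q$ has a free subgroup $F$ such that $Q/F$ is a squarefree
torsion group. Then every graded simple module over every $Q$-graded Lie algebra is
a loop module.
\item If the torsion subgroup of $Q$ is not squarefree, then some graded simple
module $W$ over some $Q$-graded Lie algebra is not a loop module. For infinite
$\Bbbk$, one can take $\dim W=|\Bbbk|$.
\end{enumerate}
In particular, if $Q$ is the direct sum of a free group and a torsion group $T$,
then all $Q$-graded simple modules are loop modules if and only if $T$ is
squarefree.
\end{theorem}

\begin{proof}
To prove (a), let $D$ be the endomorphism algebra of a graded simple module. Let
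$S_1$ be given by Lemma~\ref{free}, let $S\supset S_1$ be a maximal split subgroup,
and let $E$ be the algebra attached to $S$ in Lemma~\ref{endo}. As
$Z(S)\subset Z(S_1)$, the support $\deg Z(S)/\deg S$ of $E$ is a subquotient of
$\deg Z(S_1)/\deg S_1$. The latter group embeds in $Q/F$ by the choice of $S_1$. So
the support of $E$ is a squarefree torsion group.

Suppose that $y\in Z(S)$ satisfies $\deg y\notin\deg S$ and $y^\ell\in S$ for a
prime $\ell$. As in the proof of Lemma~\ref{key}, $S$ and $y$ generate a split
subgroup, contrary to maximality. Hence $E$ is a division algebra by
Lemma~\ref{squarefree}, and $S$ is complete. Now (a) follows from
Lemma~\ref{reduction}.

In (b), the group $Q$ has a subgroup of order $\ell^2$ for some prime $\ell$. The
algebra $D$ of Lemma~\ref{counter} has no complete subgroup, since the trivial
subgroup is complete only in a division algebra. It remains to apply
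Lemmata~\ref{realize}(a) and \ref{reduction}.
\end{proof}

By (b), the inequality $\dim W<|\Bbbk|$ in \cite[Theorem~31]{MZ} cannot be relaxed
for general $Q$, even over $\mathbb{C}$. This is in contrast with
Corollary~\ref{small}(a). The next example shows that, for finite $Q$, roots of
unity do not suffice even in finite dimension.

\begin{example}\label{sl2}
Let $Q=\Z_2\times\Z_2$ and $\Bbbk=\mathbb{Q}(\sqrt{-1})$, so that $\Bbbk$ has a
primitive $|Q|$-th root of unity. Let $D$ be the quaternion algebra with $x^2=3$,
$y^2=-2$ and $yx=-xy$, where $\deg x=(1,0)$ and $\deg y=(0,1)$. As $(x+y)^2=1$, it
is the algebra of $2\times2$ matrices, and $x,y,xy$ span a graded Lie algebra
$\g\cong\mathfrak{sl}_2(\Bbbk)$. Under left multiplication, $W=D$ is a graded
simple $\g$-module which is not simple, and $\End_\g(W)=D$. The squares of $x,y,xy$
are $3,-2,6$, and none of these numbers is a square in $\Bbbk$. So $D$ has no
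nontrivial split subgroup, and $W$ is not a loop module.
\end{example}

Theorem~\ref{modules} settles all finitely generated groups and all torsion groups.
It does not cover, for instance, $Q=\mathbb{Q}$. The analogy with
Theorem~\ref{main} suggests the following question.

\begin{problem}\label{open}
Is the assumption of Theorem~\ref{modules}(a) necessary for its conclusion, for
every abelian group $Q$?
\end{problem}

\end{document}
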